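\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fD}{\mathfrak D}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Malle's Conjecture for $S_n\times S_3\times A$ for $n=3,4,5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Malle's conjecture over every number field for $S_n\times S_3\times A$ in degree $3n|A|$, where $n=3,4,5$ and $A$ is an arbitrary abelian or nilpotent group. For $n=4,5$ the factor $S_3$ may be replaced by any dihedral group of odd degree, and for $n=4$ by $S_3\times S_3$. The main new input is a bound for the number of pairs of cubic fields whose discriminants have a large common factor.
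\end{abstract}

\section{Introduction}
Fix a number field $k$ and a transitive permutation group $G$. Let $N_k(G,X)$ count the isomorphism classes of extensions of $k$ with Galois group $G$ whose relative discriminant has norm at most $X$. Malle \cite{Mal} conjectured that
$$N_k(G,X)\sim CX^{1/a(G)}(\log X)^{b(k,G)-1},$$
with exponents that we recall in Section 2.2. This is true for abelian groups \cite{Wri} and for $S_3$, $S_4$, $S_5$ \cite{DH,DW,Bha05,Bha10,BSW}, although for some groups the power of $\log X$ is wrong \cite{Klu}.

Wang \cite{Wan} proved the conjecture for $S_n\times A$ in degree $n|A|$, where $n=3,4,5$ and $A$ is abelian of order prime to $2$, $6$, $30$ respectively. Masri, Thorne, Tsai and Wang \cite{MTTW} removed the condition on $|A|$ over $\mathbb Q$. Mishra and Ray \cite{MR} allowed $A$ to be nilpotent, under further conditions. Many other groups are treated in \cite{ALOWW,AB}.

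In these results on $S_n\times A$, only $O(X^\eps)$ of the $A$-fields can share a discriminant of norm $X$. We add a factor for which no such bound is known. All products act on the Cartesian product of the underlying sets. We write $D_\ell\subset S_\ell$ for the dihedral group of order $2\ell$, so $D_3=S_3$.

\begin{theorem}\label{main}
Let $k$ be any number field and $n\in\{3,4,5\}$. Let $H$ be any finite nilpotent group in its regular representation or, more generally, any transitive nilpotent group with $\ind(h)>\deg(H)/n$ for all $h\ne1$. Let $D$ be trivial or one of the following:
\begin{enumerate}
\item $D=S_3$, for $n=3,4,5$;
\item $D=D_\ell$ with $\ell\ge5$ odd, for $n=4,5$;
\item $D=S_3\times S_3$, for $n=4$.
\end{enumerate}
Put $m=\deg(D)\deg(H)$. Then there is $C>0$ such that
$$N_k(S_n\times D\times H,X)\sim CX^{1/m}(\log X)^{b-1},$$
where $b=2$ if $n=3$ and $D=S_3$, and $b=1$ otherwise. This is Malle's prediction.
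\end{theorem}

Wang's theorem is contained in the case $D=1$. We know of no published case with $D\ne1$. The group $S_3\times S_3$ is generated by its elements of minimal index, so it is not concentrated in the sense of \cite{ALOWW}. Its constant is a single Euler product.

\begin{corollary}\label{cor}
If $k$ has $r_{\mathbb R}$ real and $r_{\mathbb C}$ complex places, then for $S_3\times S_3$ in degree $9$,
$$N_k(S_3\times S_3,X)\sim\frac{(\operatorname{Res}_{s=1}\zeta_k)^2}{24}\Big(\frac49\Big)^{r_{\mathbb R}}\Big(\frac1{36}\Big)^{r_{\mathbb C}}\prod_pc_p\cdot X^{1/3}\log X.$$
Here, with $K_1,K_2$ running over the cubic \'etale $k_p$-algebras,
$$c_p=(1-|p|^{-1})^2\sum_{K_1,K_2}\frac{\Disc(K_1\otimes K_2)^{-1/3}}{|\Aut K_1|\,|\Aut K_2|}.$$
For $p\nmid6$ the sum equals $1+2|p|^{-1}+|p|^{-4/3}+3|p|^{-2}+2|p|^{-7/3}$.
\end{corollary}

The difficulty comes from shared ramification. If two cubic fields have squarefree discriminants with greatest common divisor $q$, then $\Disc(K_1K_2)^{1/3}\asymp\Disc(K_1)\Disc(K_2)|q|^{-2/3}$. So we must save more than $|q|^{2/3}$ in the count of such pairs, for $q$ of every size. Let $M_q(X)$ be the number of $S_3$ cubic extensions $K/k$ with $\Disc(K)\le X$ and $q\mid\disc(K)$.

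\begin{theorem}\label{pairs}
For all $X,Q\ge1$, with $q$ running over squarefree ideals,
$$\sum_{Q\le|q|<2Q}M_q(X)^2\ll_{k,\eps}X^{2+\eps}Q^{-2/3-1/400}.$$
\end{theorem}

One would like to treat $S_n\times S_{n'}\times A$ for all $n,n'\le5$. We do not reach the pairs $(4,4)$, $(4,5)$ and $(5,5)$. They need much stronger bounds than ours for quartic and quintic fields with prescribed ramification.

Our framework is Wang's: we use the exact discriminant at small primes and bound a tail. Averaging the uniformity estimates over the modulus is an idea of \cite{MTTW}. The congruence $y^2\equiv4x^3$ was used to study $3$-torsion by Pierce \cite{Pie}, and pairs of solutions of the corresponding equation were counted by Heath-Brown and Pierce \cite{HBP}. We do not use the zero-free half-planes announced in \cite{Liu}.

Section 2 computes discriminants and Malle's exponents. Section 3 gives uniformity estimates for the individual factors. Section 4 proves Theorem \ref{pairs} and the bounds we need for $3$-torsion. Section 5 proves Theorem \ref{main}.

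\medskip\noindent\textbf{Notations}\\
$\OO$, $\fD$, $G_k$: the ring of integers, different and absolute Galois group of $k$\\
$|\cdot|$: the absolute norm; $\Disc(K)=|\disc(K)|$, where $\disc$ is the discriminant over $k$\\
$\cS$: a large fixed finite set of primes, including those dividing $30|G|\fD$; other primes are \emph{good}\\
$a,d,e,q,u$: squarefree products of good primes; $\omega$ counts their prime factors\\
$\|x\|$: the maximum of $|\sigma x|^{[k:\mathbb Q]}$ over all embeddings $\sigma:k\to\mathbb C$\\
$x\approx Q$: $Q\le x<2Q$\\
$\eps$, $\delta$: an arbitrarily small and a sufficiently small positive number, which may change from line to line

\medskip
Implied constants depend on $k$, $G$ and $\eps$. The $\cS$-part of the discriminant of an algebra of bounded degree is bounded. We use two further facts without comment. First, a translate of a fractional ideal $\mathfrak a$ has $O(1+R/|\mathfrak a|)$ points with $\|x\|\le R$, and $\mathfrak a$ itself has $O(R/|\mathfrak a|)$ nonzero ones. Second, a nonzero $x\in\OO$ with $\|x\|\le R$ has $O(R^\eps)$ divisors $y\in\OO$ with $\|y\|\le R$.

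\section{Discriminant of the Compositum}
\subsection{Indices in a product}
A homomorphism from $G_k$ to a permutation group defines an \'etale algebra. If inertia at a tame prime $p$ is generated by $g$, the exponent of $p$ in the discriminant is $\ind(g)$, the degree minus the number of cycles. Let $\iota(g)$ be $\ind(g)$ divided by the degree. Let $o(g)$ be the number of cycles of odd length, including fixed points.

\begin{lemma}\label{index}
For any permutations $\sigma\in S_n$ and $\gamma\in S_m$,
$$\frac{\ind(\sigma,\gamma)}m=\ind(\sigma)+\sum_c\iota(\gamma^{|c|}),$$
where $c$ runs over the cycles of $\sigma$. Hence $\iota(\sigma)\le\iota(\sigma,\gamma)\le\iota(\sigma)+\iota(\gamma)$. If $\gamma^2=1$, the sum over $c$ equals $o(\sigma)\iota(\gamma)$.
\end{lemma}
\begin{proof}
The cycles of $(\sigma,\gamma)$ above $c$ correspond to the cycles of $\gamma^{|c|}$. Also $\iota(\gamma^j)\le\iota(\gamma)$ for every $j$.
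\end{proof}

The values of $o(\sigma)$ for $\sigma\ne1$ are as follows.
\begin{center}
\begin{tabular}{|c|l|l|}\hline
$S_3$&$o=1$: $(12)$, $(123)$&\\\hline
$S_4$&$o=2$: $(12)$, $(123)$&$o=0$: $(12)(34)$, $(1234)$\\\hline
$S_5$&$o=3$: $(12)$, $(123)$&$o=1$: $(12)(34)$, $(123)(45)$, $(1234)$, $(12345)$\\\hline
\end{tabular}
\end{center}

\subsection{Malle's prediction}
The exponent $a(G)$ is the least index of a nontrivial element. The exponent $b(k,G)$ is the number of orbits of the cyclotomic action on the conjugacy classes of that index.

Let $G=S_n\times D\times H$ be as in Theorem \ref{main}, and write $D=D_\ell^r$ with $r\in\{0,1,2\}$. Define the \emph{weight} of $g\in G$ by $w(g)=\ind(g)/m=n\iota(g)$. A reflection in $D_\ell$ has $\iota$ equal to
$$\iota_\ell=\frac12-\frac1{2\ell}\ge\frac13.$$
A nontrivial rotation has $\iota\ge2/3$, and a pair of reflections in $S_3\times S_3$ has $\iota=4/9$.

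By Lemma \ref{index}, replacing a coordinate by $1$ does not increase the weight. So every $g\ne1$ has $w(g)\ge1$. Equality holds exactly when $g$ is a transposition in a factor $S_n$ and its other coordinates are trivial. There are $b$ such factors, and each gives one rational conjugacy class. Thus $a(G)=m$ and $b(k,G)=b$. We fix $\delta_0>0$ such that every weight greater than $1$ is at least $1+\delta_0$.

\section{Uniformity Estimates for the Factors}
\subsection{Local uniformity for $S_n$ extensions}
For an $S_n$ extension $K/k$ of degree $n$, let $\sigma_p$ generate inertia at the good prime $p$. Let $s(K)$ be the product of the good primes with $\ind(\sigma_p)\ge2$.

\begin{theorem}\label{uni}
Let $n\in\{3,4,5\}$, and consider the $S_n$ extensions $K$ of degree $n$ with $\Disc(K)\le X$.
\begin{enumerate}
\item If $q_1,q_2$ are coprime and $|q_1q_2|\le X^{1/160}$, then $O(X|q_1q_2^2|^{-1+\eps})$ of them have $q_1q_2^2\mid\disc(K)$.
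\item For $S\ge1$, $O(X^{1+\eps}S^{-1/40})$ of them have $|s(K)|\ge S$.
\item If $n=4$, then $O(X|q|^{-2+\eps})$ of them have $o(\sigma_p)=0$ for all $p\mid q$.
\item If $n=5$, then $O(X^{1+\eps}|q|^{-1/8})$ of them have $q\mid s(K)$.
\end{enumerate}
\end{theorem}

Part (3) is \cite[Theorem 4.2]{Wan}. For the other parts we use the geometric sieve \cite{Bha14}, as in \cite[Section 4.2]{Wan}.

Let $V$ be the space of binary cubic forms, of pairs of ternary quadratic forms, or of quadruples of quinary alternating forms. It has dimension $\nu=4,12,40$, and is acted on by $\mathbf G=\mathrm{SL}_2$, $\mathrm{SL}_2\times\mathrm{SL}_3$, $\mathrm{SL}_4\times\mathrm{SL}_5$. Its discriminant $\Delta$ is an irreducible invariant of degree $\nu$. We say that $v\in V(\OO)$ \emph{represents} $K$ if the ring attached to $v$ is an order in $K$ that is maximal at all good primes.

Let $\chi_1,\dots,\chi_\nu$ be the characters by which the diagonal torus acts on the coordinates, with $\chi_1$ the lowest. Let $\tau$ run over the positive real points of the torus at which every simple root lies in $\{1,2,4,\dots\}$. Let $\varpi(\tau)$ be the inverse of the product of the positive roots. For a large constant $C_0$ put
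$$r_i=C_0X^{1/\nu}\chi_i(\tau),\qquad\cB(\tau)=\{v\in V(\OO):\|v_i\|\le r_i\text{ for all }i\}.$$
Then $\prod r_i\asymp X$ and $r_1=\min r_i$. We use the averaging method in the following form.

\begin{lemma}\label{box}
\begin{enumerate}
\item If $\Disc(K)\le X$, then $\sum_\tau\varpi(\tau)\,\#\{v\in\cB(\tau)\text{ representing }K\}\gg1$.
\item Consider the $\tau$ for which $\cB(\tau)$ contains a representative of some $S_n$ extension. Those with $r_1<1$ contribute $O(X^{1-1/\nu+\eps})$ to $\sum\varpi(\tau)\#\cB(\tau)$. If $n=5$, those with at least two $r_i<1$ contribute $O(X^{19/20+\eps})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \cite[Section 3]{BSW}, the maximal orders come from vectors in finitely many lattices commensurable with $V(\OO)$. After scaling by a fixed integer and by a unit, $K$ has a representative $v$ with $\|\Delta(v)\|\ll X$. The group $\mathbf G(k\otimes\mathbb R)$ has finitely many orbits on each nondegenerate level set of $\Delta$. So for a fixed compact set $\Omega$, the $g$ with $g^{-1}v\in X^{1/(\nu[k:\mathbb Q])}\Omega$ have measure $\gg1$.

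The stabilizer of $v$ has bounded order. Now unfold, and cover $\mathbf G(\OO)\backslash\mathbf G(k\otimes\mathbb R)$ by finitely many $\mathbf G(k)$-translates of a Siegel set, as in \cite[Section 4]{BSW}. The part of the Siegel set near $\tau^{1/[k:\mathbb Q]}$ has measure $O(\varpi(\tau))$. Clearing the denominators of the translates, whose primes we put in $\cS$, gives (1).

(2) The coordinates with $r_i<1$ vanish on $\cB(\tau)$, and $\#\cB(\tau)\ll\prod\max(1,r_i)$. The vanishing patterns that rule out an $S_n$ extension are the same over $k$ as over $\mathbb Q$. For $n=3$ no pattern remains. For $n=4,5$ the remaining sums do not involve $k$, and are bounded in \cite[Lemma 11]{Bha05} and \cite[Lemma 11, Table 1]{Bha10}. In that table every pattern with at least two vanishing coordinates has exponent at most $38/40$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{uni}}]
Suppose that $v$ represents $K$ and $p\mid s(K)$. The nilradical of $\OO_K/p$ has dimension at least $2$. Every $v'\equiv v\pmod p$ gives a ring with the same reduction, so $p^2\mid\Delta(v')$. Hence $\Delta$ and all its first derivatives vanish at $v$ modulo $p$.

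Make a fixed change of variables in $\mathrm{GL}_\nu(\mathbb Z)$ with two properties: $\Delta$ contains the monomial $v_\nu^\nu$, and its discriminant $\Delta_1(v_1,\dots,v_{\nu-1})$ with respect to $v_\nu$ contains a pure power of $v_{\nu-1}$. We may assume that both coefficients are units at good primes. Then $s(K)$ divides both $\Delta_1(v)$ and $\Delta(v)$.

If $r_1\ge1$, then all $r_i\le X^{O(1)}$. Cover $\cB(\tau)$ by $O(Xr_1^{-\nu})$ cubes of side $r_1$ in the new variables, and choose $v_{\nu-1}$ and $v_\nu$ last. The number of $v\in\cB(\tau)$ representing a field with $q_1q_2^2\mid\disc(K)$ is then
\begin{equation}\label{cube}
\ll X|q_1q_2|^\eps\Big(\frac1{|q_2|}+\frac1{r_1}\Big)\Big(\frac1{|q_1q_2|}+\frac1{r_1}\Big).
\end{equation}
The number representing a field with $|s(K)|\ge S$ is $\ll X^{1+\eps}(S^{-1}+r_1^{-1})$. Indeed, $O(X/r_1)$ vectors have $\Delta_1=0$. For the others, $v_1,\dots,v_{\nu-1}$ leave $O(X^\eps)$ choices for $s(K)$ and for the class of $v_\nu$ modulo $s(K)$.

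The sum $\sum\varpi\chi_1^{-1/2}$ converges for each $n$. So Lemma \ref{box} bounds the counts in (1) and (2) by
$$|q_1q_2|^\eps\big(X|q_1q_2^2|^{-1}+X^{79/80}\big)\quad\text{and}\quad X^\eps\big(XS^{-1}+X^{79/80}\big).$$
Since we may assume $S\le X^{1/2}$, both parts follow.

Now let $n=5$ and $|q|\le X^{1/2}$. In the torus coordinates of \cite{Bha10}, the exponents of $\varpi^{-1}$ are $(12,8,12,20,30,30,20)$ and those of $\chi_1^{-1}$ are $(3,1,1,3,6,4,2)$. So $\sum\varpi\chi_1^{-2}$ converges. If exactly one $r_i$ is less than $1$, then $\#\cB(\tau)\ll X/r_1\le X/r_1^2$. Together with \eqref{cube} and Lemma \ref{box}, this bounds the count in (4) by $X^\eps(X|q|^{-2}+X^{19/20})$. That suffices when $|q|\le X^{2/5}$.

For larger $q$ we count polynomials, as in \cite{Sch}, and impose congruences, as in \cite{Bha25}. By Minkowski's theorem, $K$ is generated by an integer of trace zero whose minimal polynomial $x^5+c_2x^3+c_3x^2+c_4x+c_5$ has $\|c_i\|\ll X^{i/8}$. Modulo $p\mid q$ it has at most three distinct roots. Over the algebraic closure of $\OO/p$ it is therefore
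$$(x-y)^2(x-z)^2(x+2y+2z)\quad\text{or}\quad(x-y)^3(x-z)(x+3y+z).$$
If $c_2=c_3=0$, the first three power sums vanish, and the Vandermonde determinant forces $y=z=0$. By B\'ezout's theorem, $(c_2,c_3)$ thus leaves $O(1)$ choices for $(c_4,c_5)$ modulo $p$. So there are $O(X^{7/4+\eps}|q|^{-2})$ polynomials. This is $O(X^{1+\eps}|q|^{-1/8})$ when $|q|\ge X^{2/5}$.
\end{proof}

\subsection{Local uniformity for dihedral and nilpotent extensions}
Write $h_\ell(F)=|\mathrm{Cl}_F[\ell]|$. Let $h_\ell(d)$ be the sum of $h_\ell(F)$ over the $O(1)$ quadratic extensions $F/k$ whose discriminant has good part $d$. The class number bound gives $h_\ell(d)\ll|d|^{1/2+\eps}$. The next lemma is standard; compare \cite{KW}.

\begin{lemma}\label{mult}
Consider homomorphisms from $G_k$ that are unramified at all good primes not dividing $u$. There are $O(|u|^\eps)$ of them into $H$. There are $O(h_\ell(F)|u|^\eps)$ of them onto $D_\ell$ with a given quadratic subfield $F$.
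\end{lemma}
\begin{proof}
Let $[F:k]\le2$ and fix $j$. By class field theory, the characters $G_F\to\mathbb Z/j$ unramified outside $\cS$ and $u$ have $O(C^{\omega(u)})$ possible restrictions to the local unit groups. So there are $O(h_j(F)|u|^\eps)$ such characters. A surjection onto $D_\ell$ is determined by its restriction to $G_F$ and one further value. For $H$, use a central series with cyclic quotients: at each step, two lifts differ by such a character with $F=k$.
\end{proof}

We also need the bound of Ellenberg and Venkatesh \cite{EV}, in the unconditional form due to Lemke Oliver, Thorner and Zaman.

\begin{theorem}[{\cite[Section 2]{LOTZ}}]\label{ev}
Fix $k$, $\ell$ and $\eps>0$. All but $O(X^\eps)$ of the quadratic extensions $F/k$ with $\Disc(F)\le X$ satisfy $h_\ell(F)\ll\Disc(F)^{\iota_\ell+\eps}$.
\end{theorem}

We call these fields \emph{ordinary} and the others \emph{exceptional}.

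\section{Uniformity Estimates for Pairs of Cubic Fields}
\subsection{A single modulus}
Put $B=X^{1/4}$. By Lemma \ref{box}(1), each $S_3$ cubic field with $\Disc(K)\le X$ is represented by a form $f=f_0x^3+f_1x^2y+f_2xy^2+f_3y^3$ with
\begin{equation}\label{reduced}
\|f_i\|\ll Bt^{2i-3}\qquad(0\le i\le3)
\end{equation}
for some $t$ with $t^2\in\{1,2,4,\dots\}$. Since $f_0\ne0$, we have $t^3\ll B$. Choose one pair $(f,t)$ for each field, and let $\cF_t$ be the set of forms chosen with a given $t$. The forms $f(x+zy,y)$ with $f\in\cF_t$, $z\in\OO$ and $\|z\|\le t^2$ are distinct and again satisfy \eqref{reduced}. Therefore
\begin{equation}\label{size}
\#\cF_t\ll X/t^2.
\end{equation}
For $\cA\subset\cF_t$, let $M_q(\cA)$ count the $f\in\cA$ with $q\mid\Delta(f)$.

Let $I_f$ and $J_f$ be the quadratic and cubic covariants of $f$, with leading coefficients $f_1^2-3f_0f_2$ and $2f_1^3-9f_0f_1f_2+27f_0^2f_3$. They satisfy the classical syzygy
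\begin{equation}\label{syz}
4I_f^3-J_f^2=27\Delta(f)f^2.
\end{equation}
For any nonzero $P\in k^2$, a root of $z^3-3I_f(P)z+J_f(P)$ generates $K$. For $P=(1,0)$ this is seen by completing the cube, and the general case follows by covariance. So \emph{the pair $(I_f(P),J_f(P))$ determines $f\in\cF_t$}. It then leaves at most six choices for $P$, because $I_f$ and $J_f$ are coprime.

\begin{lemma}\label{weil}
Let $p$ be a good prime not dividing $q$, or the unit ideal. Let $|p|^2\le W_1\le W_2$. The number of $(I,J)\in\OO^2$ with $\|I\|\le W_1$, $\|J\|\le W_2$ and $J^2\equiv4I^3\pmod{qp^2}$ is
$$\ll|q|^\eps\Big(\frac{W_1W_2}{|qp^2|}+|p|^2|q|^{1/2}\Big).$$
\end{lemma}
\begin{proof}
There are $O(|p|^2)$ solutions modulo $p^2$. Fix one, and put $R_i=W_i/|p|^2\ge1$. We must show that it contributes $O(|q|^\eps(R_1R_2/|q|+|q|^{1/2}))$. If $R_2\ge|q|$, this follows by choosing $I$ and then $J$.

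Otherwise apply Poisson summation, using a majorant of the box whose Fourier transform has compact support. The frequencies are the $\xi_1,\xi_2\in(qp^2\fD)^{-1}$ with $\|\xi_i\|\ll1/W_i$. Modulo a prime $p'\mid q$ the solutions are $(z^2,2z^3)$. By Weil's bound the complete sum at $p'$ is at most $2|p'|^{1/2}$, unless both $\xi_i$ are integral at $p'$. Let $u$ be the product of the primes where they are. The count is
$$\ll\frac{R_1R_2}{|q|^2}\bigg(|q|+|q|^{1/2+\eps}\sum_{u\mid q}|u|^{1/2}\Big(\frac{|q|}{|u|R_1}+\frac{|q|}{|u|R_2}+\frac{|q|^2}{|u|^2R_1R_2}\Big)\bigg).$$
This suffices, since $R_1\le R_2<|q|$.
\end{proof}

\begin{lemma}\label{single}
We have $M_q(X)\ll X^\eps\min\big(X/|q|+B^3,\ B^5/|q|+|q|^{1/2}\big)$.
\end{lemma}
\begin{proof}
We may assume $|q|\le X$ and fix $t$. The second bound follows from \eqref{syz} at $P=(1,0)$ and Lemma \ref{weil} with $p=(1)$. For the first, let $u=\gcd(q,f_0)$. There are $O(B^3t^{-3}/|u|)$ choices for $f_0,f_1,f_2$. The polynomial $\Delta(f)$ is quadratic in $f_3$ with leading coefficient $-27f_0^2$. So there are $O(X^\eps(1+Bt^3|u|/|q|))$ choices for $f_3$. Now sum over $u\mid q$.
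\end{proof}

\subsection{The mean square}
The second bound of Lemma \ref{single} ignores the square $f^2$ in \eqref{syz}. We exploit it by choosing $P$ so that $f(P)$ has a prime factor of a convenient size. A variance computation shows that this is possible for most $f$.

\begin{lemma}\label{sieve}
Let $T\ge t$ and $B^{0.01}T^2\le Z\le B^{0.95}T^{-2}$. There is a set $\cG\subset\cF_t$, containing all but $O(X^{1+\eps}T^{-2})$ of its elements, such that for all $q$
$$M_q(\cG)\ll X^\eps\Big(\frac{B^5T^3}{|q|Z}+\frac{Z^3|q|^{1/2}}{T^2}\Big).$$
\end{lemma}
\begin{proof}
We may assume that $X$ is large and $|q|\le X$. Let $P=(x,y)$ run over the $\asymp T^2$ points of $\OO^2$ with $xy\ne0$, $\|x\|\le Tt$ and $\|y\|\le T/t$. Let $p$ run over the primes with $|p|\approx Z$. Put
$$\mu=\sum_P\sum_p\frac1{|p|}\gg\frac{T^2}{\log X}.$$
Let $\cG$ consist of the $f\in\cF_t$ for which at least $\mu/2$ pairs $(P,p)$ have $p\mid f(P)$.

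Suppose that $f\in\cG$ and $q\mid\Delta(f)$. By \eqref{syz}, $f$ gives at least $\mu/12$ triples $(I,J,p)$ with
$$\|I\|\ll B^2T^2,\qquad\|J\|\ll B^3T^3,\qquad J^2\equiv4I^3\pmod{qp^2}.$$
Different forms give different triples. Apply Lemma \ref{weil} for each $p$, replacing $q$ by $q/p$ for the $O(1)$ primes $p$ that divide $q$. We obtain
$$\mu M_q(\cG)\ll X^\eps\big(B^5T^5/(|q|Z)+Z^3|q|^{1/2}\big),$$
which is the stated bound.

It remains to count the forms outside $\cG$. Fix $f_0$ and $f_1$. Give $(f_2,f_3)\in\OO^2$ the probability measure proportional to a smooth compactly supported majorant of the box \eqref{reduced}, obtained by dilating a fixed function. Put
$$Y_P=\sum_p\big(1_{p\mid f(P)}-|p|^{-1}\big).$$

Let $P$ and $P'=(x',y')$ be non-proportional. Expand $Y_PY_{P'}$ in additive characters and apply Poisson summation in $(f_2,f_3)$. Each frequency that occurs satisfies
$$(\eta_2,\eta_3)\equiv\xi y^2(x,y)+\xi'y'^2(x',y')\pmod{\fD^{-1}}$$
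for some $p,p'$, some $\xi\in(p\fD)^{-1}\setminus\fD^{-1}$ and some $\xi'\in(p'\fD)^{-1}$. Hence
$$y'\eta_2-x'\eta_3\equiv\xi y^2(xy'-x'y)\pmod{\fD^{-1}}.$$
Both $y$ and $xy'-x'y$ are nonzero of norm $O(T^2)$, so they are prime to $p$. The left side is therefore a nonzero element of $(p\fD)^{-1}$, and has norm $\gg1/Z$. It follows that
$$\max\big(Bt\|\eta_2\|,\,Bt^3\|\eta_3\|\big)\gg B/(ZT)\ge B^{0.05}.$$
By the rapid decay of the Fourier transform, $\mathbb E(Y_PY_{P'})\ll X^{-1}$.

Let $Y_P^*$ equal $Y_P$ if $f(P)\ne0$, and $0$ otherwise. Then $Y_P^*\ll\log X$, while $Y_P\ll Z$. The event $f(P)=0$ has probability $O(B^{-1})$. The event $f(P)=f(P')=0$ determines $(f_2,f_3)$, so has probability $O(B^{-2})$. Hence $\mathbb E(Y_P^*Y_{P'}^*)\ll X^\eps Z/B$.

By the divisor bound, only $O(X^\eps T^2)$ pairs $P,P'$ are proportional. Thus
$$\mathbb E\Big(\sum_PY_P^*\Big)^2\ll X^\eps\big(T^2+T^4Z/B\big)\ll X^\eps T^2.$$
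A form in $\cF_t\setminus\cG$ is irreducible, so it has $\sum_PY_P^*<-\mu/2$. Chebyshev's inequality, summed over $f_0$ and $f_1$, shows that there are $O(X^{1+\eps}T^{-2})$ such forms.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{pairs}}]
We may assume that $Q\le X$ and that $q$ has only good prime factors. For $\cA\subset\cF_t$, the divisor bound gives
\begin{equation}\label{energy}
\mathcal E(\cA):=\sum_{|q|\approx Q}M_q(\cA)^2\ll X^\eps\,\#\cA\cdot\max_{|q|\approx Q}M_q(\cA).
\end{equation}
Put $L=BQ^{-1/3}$, so that $X^2Q^{-2/3}=B^6L^2$. Note that $B^{-0.01}\le Q^{-1/400}$. By the Cauchy--Schwarz inequality, it suffices to split each $\cF_t$ into $O(\log X)$ sets $\cA$ with
\begin{equation}\label{goal}
\mathcal E(\cA)\ll X^\eps\big(X^2/Q+B^{5.99}L^2\big).
\end{equation}

\textbf{Case 1: $L\ge B^{0.51}$.} Lemma \ref{single} and \eqref{energy} give $\mathcal E(\cF_t)\ll X^\eps(X^2/Q+B^7)$. This implies \eqref{goal}.

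\textbf{Case 2: $L\le B^{-0.01}$.} We first count pairs $f,f'\in\cF_t$ with $\Delta(f)=\Delta(f')$ and $f_0=f_0'$. By \eqref{syz}, the leading coefficients of their covariants satisfy
$$4(I^3-I'^3)=(J-J')(J+J').$$
If $I^3=I'^3$, then $f$ leaves $O(1)$ choices for $f'$. Otherwise, each of the $O(B^4)$ choices of $(I,I')$ leaves $O(X^\eps)$ choices of $(J,J')$. So there are $O(X^{1+\eps})$ pairs.

For a given $q\mid\Delta(f)$, the pair $(\Delta(f),f_0)$ takes $O(BX/Q)$ values. The Cauchy--Schwarz inequality and the divisor bound now give
$$\mathcal E(\cF_t)\ll X^{2+\eps}B/Q=X^\eps B^6L^3.$$
This implies \eqref{goal}.

\textbf{Case 3: $B^{-0.01}<L<B^{0.51}$.} Put $T_1=\min(B^{1/5},B^{3/10}L^{-1/3})$. For each $T=t,2t,4t,\dots$ not exceeding $T_1$, let $\cG_T$ be given by Lemma \ref{sieve} with
$$Z=B^{0.01}T\max(L,T).$$
This choice is allowed because $ZT^2\le B^{0.91}$. Let $\cA_T$ consist of the forms in $\cG_T$ that lie in no earlier set, and let $\cA_\infty$ consist of the forms left at the end. By Lemma \ref{sieve} and \eqref{size},
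$$\#\cA_T\ll X^{1+\eps}T^{-2},\qquad\#\cA_\infty\ll X^{1+\eps}T_1^{-2}.$$
The second bound also holds when $t>T_1$ and $\cA_\infty=\cF_t$.

By \eqref{energy} and Lemma \ref{sieve},
$$\mathcal E(\cA_T)\ll X^\eps\Big(\frac{B^6L^3T}Z+\frac{B^{5.53}\max(L,T)^3}{L^{3/2}T}\Big).$$
The first term is at most $B^{5.99}L^2$. The second is at most $B^{5.53}L^2$ if $L\ge T$. If $L<T$, it is at most $B^{5.93}L^{-3/2}\le B^{5.965}L^2$.

For $\cA_\infty$ we use Lemma \ref{single}. In this range it gives $M_q(X)\ll X^\eps B^2L^2\min(BL^{-2},L)$. Taking weighted geometric means, we find
$$\min(BL^{-2},L)\le\min(B^{1/3},B^{5/9}L^{-2/3})\le B^{-2/45}T_1^2.$$
So $\mathcal E(\cA_\infty)\ll X^\eps B^{6-2/45}L^2$. This proves \eqref{goal} for every set.
\end{proof}

\subsection{Torsion in class groups}
For a quadratic extension $F/k$, class field theory gives
\begin{equation}\label{cft}
h_3(F)\ll1+\#\{K\text{ cubic with quadratic resolvent }F:\disc(K)=\disc(F)\}.
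\end{equation}
Consequently, with $a$ prime to $q$ and $C$ a constant,
\begin{equation}\label{cft2}
\sum_{|a|\le A}h_3(qa)\ll A+M_q(C|q|A).
\end{equation}

For the exceptional fields we need the bound of Helfgott and Venkatesh \cite{HV}. They compute the exponent over $\mathbb Q$. Its value matters here, so we give their argument over $k$.

\begin{lemma}\label{hv}
Every quadratic extension $F/k$ has $h_3(F)\ll\Disc(F)^{0.443}$.
\end{lemma}
\begin{proof}
Let $\theta\le1/2$ be the infimum of the valid exponents, and let $X=\Disc(F)$ be large. For the fields in \eqref{cft}, the number $\kappa=-432\Delta(f)f_0^2$ takes $O(X^{1/4+\eps})$ values. Each field is determined by the integral point $(x,y)=(4I_f(1,0),4J_f(1,0))$ on $y^2=x^3+\kappa$. Here $\|x^3\|,\|\kappa\|\ll X^{3/2}$.

Fix $\kappa$, and let $\varrho$ be the rank of this curve over $k$. The Selmer groups of its $3$-isogeny and of the dual isogeny embed in the groups of cubic characters of $k(\sqrt\kappa)$ and $k(\sqrt{-3\kappa})$ unramified outside $6\kappa$. Both fields have discriminant $O(X)$. Counting characters as in Lemma \ref{mult} gives $3^\varrho\ll X^{2\theta+\eps}$.

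The logarithmic height of $x^3/\kappa$, relative to $k$, differs by $O(1)$ from a fixed multiple $\hat h$ of the canonical height. This is uniform in $\kappa$, since the curve is a twist of $y^2=x^3+1$. Choose a prime $p\nmid\kappa$ with $|p|\approx X^{1/8+\eps}$. Sort our points by the ideal $\mathfrak g=(x^3,\kappa)$, by the dyadic size $R_\sigma$ of $\max(|\sigma x|^3,|\sigma\kappa|)$ at each embedding $\sigma$, and by their reduction modulo $p$. There are $O(X^{1/8+2\eps})$ classes. On each class $\hat h=h_0+O(1)$, where
$$h_0=\log\Big(|\mathfrak g|^{-1}\prod_\sigma R_\sigma\Big)\le\frac32\log X+O(1).$$

Take $P,P'$ in one class with $x\ne x'$. Then $x(P+P')=z_1/z_2$, where
$$z_1=(y-y')^2-(x+x')(x-x')^2,\qquad z_2=(x-x')^2.$$
Both $z_1^3$ and $\kappa z_2^3$ are divisible by $\mathfrak g^3p^6$, and both are $O(R_\sigma^3)$ at $\sigma$. So
$$\hat h(P+P')\le3h_0-6\log|p|+O(1)\le\tfrac52h_0-\eps\log X.$$
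The inner product of $P$ and $P'$ is therefore less than $\frac14\min(\hat h(P),\hat h(P'))$.

By Kabatiansky and Levenshtein \cite{KL}, a set of unit vectors in $\mathbb R^\varrho$ with mutual angles at least $\phi<\pi/2$ has size $O(\exp((c+\eps)\varrho))$. Here $c=(1+z)\log(1+z)-z\log z$ and $z=(1-\sin\phi)/(2\sin\phi)$. For $\cos\phi=1/4$ we have $c=0.0839\ldots$. Hence $h_3(F)\ll X^{3/8+\eps}\exp(0.084\varrho)$, and
$$\theta\le\frac38+\frac{0.168}{\log3}\,\theta.$$
This gives $\theta<0.4428$.
\end{proof}

Put $(\alpha,\beta)=(0.443,31/24)$ if $\ell=3$, and $(\alpha,\beta)=(1/2,3/2)$ if $\ell\ge5$. Then $h_\ell(d)\ll|d|^{\alpha+\eps}$, and
\begin{equation}\label{ab}
\alpha<\iota_\ell+\tfrac19<2\iota_\ell,\qquad\beta<4\iota_\ell.
\end{equation}

\begin{lemma}\label{hybrid}
We have $\sum_{|a|\le A}h_\ell(qa)\ll|q|^{\alpha+\eps}A^{\beta+\eps}$.
\end{lemma}
\begin{proof}
For $\ell\ge5$ use the class number bound. For $\ell=3$ we omit factors $(|q|A)^\eps$. By \eqref{cft2} and Lemma \ref{single}, the sum is $O(|q|^{1/2}A^{5/4})$. By Theorem \ref{ev}, the ordinary fields also contribute $O(|q|^{1/3}A^{4/3})$. The geometric mean of these two bounds is $|q|^{5/12}A^{31/24}$. The exceptional fields contribute $O((|q|A)^\alpha)$ by Lemma \ref{hv}.
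\end{proof}

\section{Proof of the Main Theorem}
Consider continuous homomorphisms $\rho:G_k\to G$ that are onto $S_n$ and onto each factor $D_\ell$. Such a $\rho$ determines a field $K$ of degree $n$ and quadratic fields $F_1,\dots,F_r$. Let $d_i$ be the good part of $\disc(F_i)$. Let $g_p$ generate inertia at a good prime $p$, and let $\sigma_p$ be its first coordinate. Define $\Ht(\rho)$ as the $m$-th root of the discriminant norm of the \'etale algebra attached to $\rho$. Then
$$\Ht(\rho)\asymp\prod_{p\text{ good}}|p|^{w(g_p)}.$$
Let $e(\rho)$ be the product of the good primes with $w(g_p)>1$.

Form $g_p^*$ from $g_p$ by replacing the $H$-coordinate, and each dihedral coordinate that is a rotation, by $1$. Put $\Ht^*=\prod|p|^{w(g_p^*)}$, and let $e^*$ be the product of the good primes with $w(g_p^*)>1$. Both depend only on $(K,F_1,\dots,F_r)$.

\begin{lemma}\label{core}
The sum of $\prod_ih_\ell(F_i)$ over all $(K,F_1,\dots,F_r)$ with $\Ht^*\le X$ and $|e^*|\ge R$ is $O(X^{1+\eps}R^{-\delta})$.
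\end{lemma}
\begin{proof}
If $r=0$, this is Theorem \ref{uni}(2). Let $r\ge1$. We restrict every ideal to a dyadic range, denoted by the corresponding capital letter, and we omit factors $X^\eps$. Let $\Disc(K)\approx U$ and $|s(K)|\approx S$. Let $E$ be the size of $\gcd(d_1,\disc(K))$ if $n=3$, and of the least common multiple of the $d_i$ if $n=4,5$. Then $|e^*|\ll ES$.

Write $\Sigma$ for the restricted sum. Theorem \ref{uni}(2) gives $\Sigma\ll XE^3S^{-1/40}$. Here we use the class number bound when $n=4,5$, and $\sum_{|d|\le z}h_3(d)\ll z$ when $n=3$. By taking a weighted geometric mean, it suffices to prove
$$\Sigma\ll XE^{-\delta}.$$
In each case we read $\Ht^*$ from Lemma \ref{index} and the table after it.

\textbf{Case 1: $n=3$.} Write $d_1=aq$ with $q=\gcd(d_1,\disc(K))$. Then $UAQ^{1/3}\ll X$. By \eqref{cft2}, the Cauchy--Schwarz inequality and Theorem \ref{pairs},
$$\Sigma\ll\sum_{|q|\approx Q}M_q(2U)\big(A+M_q(CQA)\big)\ll UAQ^{1/3-1/400}\ll XQ^{-1/400}.$$

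\textbf{Case 2: $n=4$, $r=1$.} Write $d_1=aqq'$, according as $o(\sigma_p)=4,2,0$. Then $UA^{4\iota_\ell}Q^{2\iota_\ell}\ll X$. By Theorem \ref{uni}(3) and the divisor bound, there are $O(U/Q')$ triples $(K,q,q')$. Lemma \ref{hybrid} gives
$$\Sigma\ll UQ'^{\,\alpha-1}Q^\alpha A^\beta.$$
This suffices by \eqref{ab}.

\textbf{Case 3: $n=4$, $r=2$.} Write $d_1=u_1u_3$ and $d_2=u_2u_3$ with $u_3=\gcd(d_1,d_2)$. Factor $u_j=a_jq_jq_j'$ as in Case 2. Then
$$U(A_1A_2)^{4/3}A_3^{16/9}(Q_1Q_2)^{2/3}Q_3^{8/9}\ll X.$$
There are $O(U/(Q_1'Q_2'Q_3'))$ choices for $K$ and all the $q_j,q_j'$. Apply Lemma \ref{hybrid} first to the sum over $a_2$, and then to the sum over $a_1a_3$. This gives
$$\Sigma\ll U(A_1A_2)^\beta A_3^{\alpha+\beta}(Q_1Q_2)^\alpha Q_3^{2\alpha}(Q_1'Q_2')^{\alpha-1}Q_3'^{\,2\alpha-1}.$$
This suffices because $\alpha<4/9$ and $\beta<4/3$.

\textbf{Case 4: $n=5$.} Write $d_1=aqq'$, according as $o(\sigma_p)=5,3,1$. Then $U(A^5Q^3Q')^{\iota_\ell}\ll X$ and $q'\mid s(K)$. For ordinary $F_1$, choose $K$ first, using Theorem \ref{uni}(2). The contribution is
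$$\ll UQ'^{\,-1/40}A(AQQ')^{\iota_\ell}\ll XA^{-1/3}Q^{-2/3}Q'^{\,-1/40}.$$
For each of the $O(X^\eps)$ exceptional $F_1$, use Theorem \ref{uni}(4) and \eqref{ab}. The contribution is
$$\ll UQ'^{\,-1/8}(AQQ')^{\iota_\ell+1/9}\ll X(AQQ')^{-1/72}.\qedhere$$
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
The first two steps establish the tail estimate
\begin{equation}\label{tail}
\#\{\rho:\Ht(\rho)\le X,\ |e(\rho)|>Y\}\ll Y^{-\delta}X(\log X)^{b-1}+X^{1-\delta}.
\end{equation}
Fix a sufficiently small $\eta>0$, and let $X$ be large.

\medskip\textbf{1. The range $|e(\rho)|>X^\eta$.}
Write $e(\rho)=e^*e_0e_1$, where $w(g_p^*)=j$ for $p\mid e_j$. Then
$$\Ht(\rho)\gg\Ht^*|e_0|^{1+\delta_0}|e_1|^{\delta_0}.$$
Every ramified good prime divides $\disc(K)d_1\cdots d_re_0$. By Lemma \ref{mult}, the data $K,F_i,e_0$ leave $O(X^\eps\prod h_\ell(F_i))$ choices for $\rho$. By Lemma \ref{core}, the range $|e^*|\approx R$, $|e_j|\approx E_j$ therefore contributes $O(X^{1+\eps}(E_0E_1)^{-\delta_0}R^{-\delta})$. The total is $O(X^{1-\delta})$.

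\medskip\textbf{2. The range $Y<|e(\rho)|\le X^\eta$.}
Fix $e=e(\rho)$ and the classes of the $g_p$ for $p\mid e$. There are $O(|e|^\eps)$ choices for these classes.

Suppose first that $b=1$. The coordinate in $D\times H$ is unramified at the good primes outside $e$, and
$$\Disc(K)\ll X\prod_{p\mid e}|p|^{\ind(\sigma_p)-w(g_p)}.$$
The right side is at least $X|e|^{-5}$, so Theorem \ref{uni}(1) applies. With Lemma \ref{mult}, it bounds the number of $\rho$ by
$$X|e|^\eps\prod_ih_\ell(d_i)\prod_{p\mid e}|p|^{-\min(w(g_p),2)}.$$
It suffices to show that the sum of these bounds over all $e$ still converges after multiplication by $|e|^\delta$.

A prime dividing no $d_i$ has $\min(w(g_p),2)>1$, so these primes are harmless. A prime dividing some $d_i$ has $\min(w(g_p),2)\ge4\iota_\ell>\beta$. By Lemma \ref{hybrid} this settles $r\le1$. If $r=2$, write $d_i=u_iu_3$ as before. At the primes dividing $u_3$ the minimum is at least $16/9>\alpha+\beta$. Lemma \ref{hybrid} bounds the dyadic sums of $h_3(d_1)h_3(d_2)$ by $(U_1U_2)^{\beta+\eps}U_3^{\alpha+\beta+\eps}$. So the sum converges in this case too.

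Now suppose that $b=2$, and let $|e|\approx E$. There are $O(E^\eps)$ choices for the $H$-coordinate. Let $K_1,K_2$ be the two cubic fields, and let $z_i$ be the norm of the part of $\disc(K_i)$ prime to $e$ and $\cS$. Then
$$\Ht(\rho)\asymp Wz_1z_2,\qquad W=\prod_{p\mid e}|p|^{w(g_p)}\ge E^{1+\delta_0}.$$
Put $z_0=(2E)^{160}$. For $z\ge z_0$, Theorem \ref{uni}(1) shows that there are $O(E^\eps z)$ choices for $K_i$ with $z_i\le z$. So the pairs with $z_1,z_2\ge z_0$ number $O(E^\eps W^{-1}X\log X)$. Summed over $|e|\approx E$, they contribute $O(E^{\eps-\delta_0}X\log X)$.

Otherwise we may assume that $z_2<z_0$. Then $X/(Wz_2)\ge z_0$, since $\eta$ is small. So each $K_2$ allows $O(E^\eps X/(Wz_2))$ fields $K_1$. Write $e=u_0u_1u_2$ according to the exponent of $p$ in $\disc(K_2)$. Then
$$Wz_2\gg\Disc(K_2)|u_0|^{1+\delta_0}|u_1|^{\delta_0}.$$
Let $|u_j|\approx U_j$. The field $K_2$ has $\Disc(K_2)\ll E^{162}$ and $|s(K_2)|\ge U_2$. By Theorem \ref{uni}(2), the sum of $\Disc(K_2)^{-1}$ over such fields is $O(E^\eps U_2^{-1/40})$. Each field leaves $O(E^\eps)$ choices for $u_1,u_2$, and there are $O(U_0)$ choices for $u_0$. The total is $O(XE^{-\delta})$. Summing over dyadic $E$ completes the proof of \eqref{tail}.

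\medskip\textbf{3. The main term.}
Write $G=S_n^b\times\Gamma$. Let $N(X)$ count the $\rho$ with $\Ht(\rho)\le X$ that are onto $\Gamma$ and onto each factor $S_n$. Denote their fields of degree $n$ by $K_1,\dots,K_b$.

Let $\cS_Y$ consist of $\cS$ and the primes of norm at most $Y$. Define $\Ht_Y(\rho)$ to have the same local factors as $\Ht(\rho)$ at $\cS_Y$, and the local factors of $\prod_i\Disc(K_i)$ elsewhere. Let $N_Y(X)$ count the $\rho$ as above whose $\Gamma$-coordinate is unramified at all primes outside $\cS_Y$ and which have $\Ht_Y(\rho)\le X$.

For these $\rho$ we have $\Ht(\rho)\le\Ht_Y(\rho)$ by Lemma \ref{index}. Conversely, if $|e(\rho)|\le Y$, then the $\Gamma$-coordinate is unramified outside $\cS_Y$ and the two heights agree. So \eqref{tail} gives
\begin{equation}\label{approx}
0\le N(X)-N_Y(X)\ll Y^{-\delta}X(\log X)^{b-1}+X^{1-\delta}.
\end{equation}

In $N_Y(X)$ there are finitely many choices for the $\Gamma$-coordinate and for the algebras $K_i\otimes k_p$ with $p\in\cS_Y$. Once these are fixed, $\Ht_Y$ is a constant multiple of $\prod_i\Disc(K_i)$. By \cite[Theorem 2]{BSW}, the $S_n$ extensions with finitely many prescribed completions and $\Disc\le X$ number $\sim cX$, with $c>0$. If two counting functions are asymptotic to $c_1X$ and $c_2X$, the pairs with product at most $X$ number $\sim c_1c_2X\log X$ \cite[Lemma 3.1]{Wan}. Hence
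$$N_Y(X)\sim C_YX(\log X)^{b-1}.$$
The solvable group $\Gamma$ is a Galois group over $k$, by Shafarevich's theorem \cite[Theorem 9.6.1]{NSW}. So $C_Y>0$ for large $Y$. By \eqref{approx}, the ratio $N(X)/(X(\log X)^{b-1})$ converges to $\lim_YC_Y$, which is finite and positive.

It remains to discard the $\rho$ that are not onto $G$. Suppose that $|e(\rho)|\le Y$ and that $K_i$ is ramified at a prime outside $\cS_Y$. Inertia there is a transposition in the $i$-th factor, with all other coordinates trivial. Its conjugates under the image of $\rho$ generate that factor. If this happens for every $i$, then $\rho$ is surjective. Otherwise some $K_i$ lies in a finite set. This allows $O_Y(1)$ choices of $\rho$ if $b=1$, and $O_Y(X)$ if $b=2$. By \eqref{tail}, the non-surjective $\rho$ are therefore negligible.

Every isomorphism class of $G$ extensions arises from the same number of surjections, and its discriminant has norm $\Ht(\rho)^m$. Replacing $X$ by $X^{1/m}$ proves the theorem.
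\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The constant in \cite[Theorem 2]{BSW} is $\frac12\operatorname{Res}_{s=1}\zeta_k$ times a product of local masses. For $n=3$, a real place has total mass $2/3$ and a complex place has mass $1/6$. An \'etale algebra $K_p$ has mass $(1-|p|^{-1})/(\Disc(K_p)|\Aut K_p|)$.

So in Step 3, the constant for ordered pairs $(K_1,K_2)$ has local factor $c_p$ at $p\in\cS_Y$, and $(1-|p|^{-3})^2$ at the other primes. Let $Y\to\infty$. The fields of degree $9$ correspond to unordered pairs, and $\log X^{1/3}=\frac13\log X$. This gives the factor $\frac14\cdot\frac12\cdot\frac13=\frac1{24}$. For $p\nmid6$, each of the three inertia types has $\sum|\Aut K_p|^{-1}=1$, and Lemma \ref{index} gives the stated exponents.
\end{proof}

\end{document}
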